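\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[A local $T(b)$ theorem by perturbation]
{The perfect multilinear local $T(b)$ theorem as a perturbation of the
$T(1)$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local $T(b)$ theorem of Mirek and Thiele for
perfect multilinear Calder\'on--Zygmund forms. Two stopping times cut the
form into pieces on each of which all testing functions are close to the
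constant $1$. The $T(1)$ theorem bounds such a piece by a constant plus half
of its own norm. The proof uses no martingale differences adapted to the
testing functions, and it treats linear and multilinear operators alike.
\end{abstract}

\maketitle

\section{Introduction}

The $T(1)$ theorem \cite{DJ} decides the boundedness of a
Calder\'on--Zygmund operator by testing on constants, and the $T(b)$ theorem
\cite{DJS} admits accretive functions in their place. Christ \cite{C} allowed
a different testing function on each cube. For perfect dyadic operators,
Auscher, Hofmann, Muscalu, Tao and Thiele \cite{AHMTT} showed that $L^p$
bounds on these local functions and their images are enough.

Multilinear $T(1)$ theorems can be found in \cite{GT} and \cite{KT}, and
multilinear local $T(b)$ theorems with hypotheses of square function type in
\cite{GHO} and \cite{HO}. Mirek and Thiele \cite{MT} proved a local $T(b)$
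theorem for perfect multilinear forms in which the testing functions are
indexed by nested tuples of cubes. The purpose of this paper is to give a
simpler proof of their theorem.

We begin with the definitions from \cite{MT}. Let $d\ge1$ and $n\ge2$. All
cubes are dyadic cubes in $\R^d$, and the children of a cube are its $2^d$
subcubes of half the sidelength. The real linear span of the characteristic
functions of cubes is the space of dyadic test functions. A H\"older tuple
consists of exponents $1<p_j<\infty$ with $\sum_{j=1}^n1/p_j=1$. A real
$n$-linear form $\Lambda$ on dyadic test functions is a perfect
Calder\'on--Zygmund form, or briefly a perfect form, if it has these
properties.
\begin{enumerate}
\item[(i)] \emph{Dyadic decay:} We have
$|\Lambda(f_1,\dots,f_n)|\le\prod_j\|f_j\|_{p_j}$ for H\"older tuples
$(p_j)$ whenever all $f_j$ are supported on one cube and two of them are
supported on distinct children of it.
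\item[(ii)] \emph{Perfect smoothness:} We have $\Lambda(f_1,\dots,f_n)=0$
whenever one entry has mean zero and is supported on a cube on which a second
entry vanishes.
\item[(iii)] \emph{Qualitative truncation:} $\Lambda$ is given by a kernel
$K$ which is a dyadic test function on $\R^{dn}$.
\end{enumerate}
Given a H\"older tuple, let $\|\Lambda\|$ be the least constant such that
\[
|\Lambda(f_1,\dots,f_n)|\le\|\Lambda\|\prod_{j=1}^n\|f_j\|_{p_j}
\]
for all dyadic test functions. It is finite by (iii).

The following theorem is well known. We need the linear dependence on $A$,
so we include a proof in Section \ref{sec:t1}.

\begin{thm}[Perfect multilinear local $T(1)$ theorem]\label{t1}
Let $\Lambda$ be a perfect form and $(p_j)$ a H\"older tuple. Suppose that
\begin{equation}\label{t1test}
|\Lambda(\one_R,\dots,\one_R,g,\one_R,\dots,\one_R)|\le A|R|\,\|g\|_\infty
\end{equation}
for every cube $R$, every dyadic test function $g$ supported on $R$, and each
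of the $n$ positions of $g$. Then $\|\Lambda\|\le C_0(1+A)$, where $C_0\ge1$
depends only on $n$, $d$ and $(p_j)$.
\end{thm}

Write $I_n=\{1,\dots,n\}$. An injection $\sigma:I_k\to I_n$ is called a path
of length $k$. A set $\Sigma$ of paths is admissible if
\begin{enumerate}
\item it contains all paths of length one;
\item each of its paths of length $k<n$ has an extension of length $k+1$ in
$\Sigma$;
\item it is closed under exchanging the last two values of a path of length
at least two.
\end{enumerate}
For a path $\sigma$ of length $k$, a tuple $\bQ=(Q_1,\dots,Q_n)$ of cubes is
$\sigma$-nested if $Q_{\sigma(1)}\supseteq\dots\supseteq Q_{\sigma(k)}$ and
$Q_s=Q_{\sigma(k)}$ for $s\notin\sigma(I_k)$. When $k=n$ one also demands
$Q_{\sigma(n-1)}=Q_{\sigma(n)}$.

\begin{thm}[Perfect multilinear local $T(b)$ theorem \cite{MT}]\label{tb}
Let $1\le k\le n$ and $B\ge1$. Let $\Lambda$ be a perfect form, $(p_j)$ a
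H\"older tuple, and $\Sigma$ an admissible set of paths. Suppose that to
every $\sigma\in\Sigma$ of length $k$, every $\sigma$-nested $\bQ$, and every
$j\in\sigma(I_{k-1})$ there corresponds a function $b_{\sigma,\bQ,j}$,
subject to the following conditions.

\noindent\emph{Support, mean and norm bound conditions:}
\begin{equation}\label{accretive}
\operatorname{supp}b_{\sigma,\bQ,j}\subseteq Q_j,\qquad
\int b_{\sigma,\bQ,j}=|Q_j|,\qquad
\int|b_{\sigma,\bQ,j}|^{p_j}\le B|Q_j|.
\end{equation}
\emph{Interdependence condition:} If $i<k$, and if $\sigma(l)=\sigma'(l)$ and
$Q_{\sigma(l)}=Q'_{\sigma(l)}$ for all $l\le i$, then
\begin{equation}\label{inter}
b_{\sigma,\bQ,\sigma(i)}=b_{\sigma',\bQ',\sigma(i)}.
\end{equation}
\emph{Testing condition:} With $R=Q_{\sigma(k)}$,
\begin{equation}\label{testing}
|\Lambda(f_1,\dots,f_n)|\le B\prod_{j=1}^n\|f_j\|_{p_j}
\end{equation}
whenever $f_j=b_{\sigma,\bQ,j}\one_R$ for $j\in\sigma(I_{k-1})$, $f_j=\one_R$
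for $j\notin\sigma(I_k)$, and $f_{\sigma(k)}$ is a dyadic test function
supported on $R$.

Then $\|\Lambda\|\le C$, with $C$ depending only on $n$, $d$, $B$ and
$(p_j)$.
\end{thm}

In \eqref{inter} we have made explicit that the indices are counted along the
path, which is how the condition is used in \cite{MT}.

The proof in \cite{MT} is an induction on $k$. Each step prunes two
functions, expands them in martingale differences adapted to two testing
functions, and estimates the resulting paraproducts, diagonal terms and
errors at the stopping cubes. Adapted expansions also underlie the proofs for
$n=2$ in \cite{AHMTT} and \cite{AR}. The shortest proof for $n=2$ that we
know of, due to Lacey and V\"ah\"akangas \cite{LV}, rests on an $L^p$
inequality for transforms of such differences.

Our proof needs neither these expansions nor the induction. If all testing
functions were within $\delta$ of the constant $1$, then Theorem \ref{t1}
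would give $\|\Lambda\|\le C+C\delta\|\Lambda\|$, and for small $\delta$ we
would be done. Now a perfect form is a sum of elementary terms, one for each
cube. The sum over a tree of cubes is again a perfect form, and it sees only
the averages of its entries on the leaves. It therefore suffices to divide
the cubes, apart from a few, into trees on which the averages of suitable
testing functions are almost constant.

Several ingredients are borrowed. The conditions in the first stopping time
are the usual ones from \cite{C}, \cite{AHMTT} and \cite{LV}, and their
nesting is implicit in the induction of \cite{MT}. Creating cancellation by
subtracting a multiple of a dual testing function is a device from
\cite{AHMTT} and \cite{LV}; its use with two exchanged paths is from
\cite{MT}. The second stopping time is the martingale version of Carleson's
corona construction \cite{Ca}. Reducing to small perturbations by stopping
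times is familiar from work on singular integrals on curves and surfaces
\cite{D}, \cite{Mu}, \cite{DS}, and from the extrapolation of Carleson
measures discussed in \cite{AHMTT}. The restriction of a form to a tree is a
dyadic relative of the suppressed kernels of Nazarov, Treil and Volberg,
which Hyt\"onen and Nazarov \cite{HN} applied to local $T(b)$ theorems. What
we add is the observation that these tools reduce Theorem \ref{tb} to the
absorption argument of Lemma \ref{absorb}.

The proof gives slightly more than is stated. It uses only one path of length
$k$ ending at each $j\in I_n$, together with the path obtained from it by
(3), and it needs no relation between the functions chosen for different $j$.
Since it establishes \eqref{t1test}, it also bounds $\Lambda$ for every
H\"older tuple. We make no claim about kernels that are not perfect.

\section{Proof of the local $T(b)$ theorem}

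\subsection{General setup}

The letter $C$ denotes constants depending only on $n$, $d$, $B$ and $(p_j)$.
We write $p'$ for the exponent dual to $p$, $[f]_R$ for the mean of $f$ on
$R$, and
\[
\Delta_Rf=\sum_{R'\text{ child of }R}([f]_{R'}-[f]_R)\one_{R'}
\]
for the ordinary martingale difference. For a finite collection $\bS$ of
cubes, put $m(\bS)=\sum_{R\in\bS}|R|$.

By (iii), $\Lambda$ is defined on locally integrable functions, and its value
does not change when the entries are averaged over the cubes of a
sufficiently small sidelength. Hence (ii), \eqref{t1test} and \eqref{testing}
extend from dyadic test functions to general functions. For
$f=(f_1,\dots,f_n)$ set
\[
\Lambda_R(f)=\Lambda(f_1\one_R,\dots,f_n\one_R).
\]
For $b=(b_i)_{i\ne j}$, we write $\Lambda^j_R(b;g)$ for the value of
$\Lambda_R$ with $g$ in position $j$ and $b_i$ in each position $i\neq j$.
The tuple with all $b_i=1$ is denoted by $1$.

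We record two consequences of (ii). First, if some $f_j$ has mean zero and is
supported on $R$, then
\begin{equation}\label{local}
\Lambda(f)=\Lambda_S(f)=\Lambda_R(f)\qquad\text{for all cubes }S\supseteq R.
\end{equation}
Second, if $R_1,\dots,R_n$ are cubes of the same size, not all equal, then
\begin{equation}\label{offdiag}
\Lambda(f_1\one_{R_1},\dots,f_n\one_{R_n})
=\Lambda(\one_{R_1},\dots,\one_{R_n})\prod_{j=1}^n[f_j]_{R_j}.
\end{equation}
Indeed, for each $j$ some other entry vanishes on $R_j$, so $f_j$ may be
replaced by its mean on $R_j$. The form
\[
D_R=\Lambda_R-\sum_{R'\text{ child of }R}\Lambda_{R'}
\]
is the sum of \eqref{offdiag} over all nonconstant tuples of children of $R$.
Thus $D_R(f)$ depends only on the means of the $f_j$ on these children, and
by (i)
\begin{equation}\label{single}
|D_R(f)|\le2^{dn}|R|\prod_{j=1}^n\|f_j\|_\infty.
\end{equation}

A \emph{tree} with top $S$ is a finite collection $\bT$ of subcubes of $S$,
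including $S$, which contains the parent of each of its members other than
$S$. Its \emph{leaves} are the children of its members that are not
themselves members. The leaves partition $S$. Telescoping gives, with $P$
running over the leaves,
\begin{equation}\label{telescope}
\Lambda_{\bT}:=\sum_{R\in\bT}D_R=\Lambda_S-\sum_P\Lambda_P,
\qquad
\sum_{R\in\bT}\Delta_Rg=\sum_P([g]_P-[g]_S)\one_P.
\end{equation}
Every child of a member of $\bT$ is a union of leaves, so $\Lambda_\bT(f)$
depends only on the means of the $f_j$ on the leaves.

The form $\Lambda_\bT$ is perfect. Property (iii) is clear. In the situation
of (i), with common cube $U$, we have $D_U(f)=\Lambda(f)$ and $D_R(f)=0$ for
$R\ne U$. In the situation of (ii), with cube $U$, every $\Lambda_R(f)$
vanishes: if $R\supseteq U$ this is (ii) for $\Lambda$, and otherwise one of
the two entries in question vanishes on $R$.

For $k=1$, condition \eqref{testing} implies \eqref{t1test} with $A=B$, and
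Theorem \ref{t1} applies. Assume from now on that $k\ge2$. Fix a cube $Q$ and
an integer $N\ge1$, and let $\bD$ be the tree of all subcubes of $Q$ whose
sidelength is at least $2^{-N}$ times that of $Q$.

\subsection{The first stopping time}

We first attach to each cube testing functions that do not degenerate on it,
and we arrange that they seldom change.

\begin{lem}\label{select}
Let $j\in I_n$. There are a collection $\bS^j\subseteq\bD$ with $Q\in\bS^j$
and $m(\bS^j)\le C|Q|$, and tuples $b^{j,R}=(b_i^{j,R})_{i\ne j}$ for
$R\in\bD$, with the following properties. Each $R\in\bD\setminus\bS^j$ has
the same tuple as its parent, and for all $R\in\bD$, all $i\ne j$ and all
bounded $g$,
\begin{gather}
[b_i^{j,R}]_R\ge1/2,\qquad[|b_i^{j,R}|]_R\le C,\label{means}\\
|\Lambda_R^j(b^{j,R};g)|\le C|R|\,\|g\|_\infty.\label{localtest}
\end{gather}
\end{lem}

\begin{proof}
Starting from the path $(j)$ and applying (2) and (3) alternately, we obtain
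$\sigma\in\Sigma$ of length $k$ with $\sigma(k)=j$. Let $\tau\in\Sigma$ arise
from $\sigma$ by exchanging the last two values. After relabelling the
positions we have $j=k$ and
\[
\sigma=(1,\dots,k-2,k-1,k),\qquad\tau=(1,\dots,k-2,k,k-1).
\]
Call $\bQ$ a \emph{chain} if
$Q_1\supseteq\dots\supseteq Q_{k-1}=Q_k=\dots=Q_n$. Chains are nested for
both paths. A chain determines a tuple $b=(b_i)_{i\neq k}$, where
$b_i=b_{\sigma,\bQ,i}$ for $i<k$ and $b_i=1$ for $i>k$. It also determines a
dyadic test function $t$, supported on $Q_{k-1}$, by
\[
\int tg=\Lambda^k_{Q_{k-1}}(b;g)\qquad\text{for all }g.
\]

Put $\varepsilon=\frac13\min_i(2B)^{-p_i'}$. Given a chain, say that an index
$i<k$ \emph{fails} on a cube $R\subseteq Q_i$ if one of the following holds:
\begin{enumerate}
\item[(a)] $[b_i]_R<1/2$;
\item[(b)] $[|b_i|^{p_i}]_R>\varepsilon^{-1}B$;
\item[(c)] $i=k-1$ and
$[|t|^{p_k'}]_R>\varepsilon^{-1}[|t|^{p_k'}]_{Q_{k-1}}$.
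\end{enumerate}
By \eqref{inter}, failure of $i$ depends on the chain only through
$Q_1,\dots,Q_i$. By \eqref{accretive}, $i$ does not fail on $Q_i$. Moreover,
any disjoint cubes $R$ on which $i$ fails satisfy
\begin{equation}\label{gap}
\sum_R|R|\le(1-\varepsilon)|Q_i|.
\end{equation}
To see this, let $E$ be the part of $Q_i$ outside those that satisfy (a).
Then
\[
|Q_i|/2\le\int_Eb_i\le|E|^{1/p_i'}(B|Q_i|)^{1/p_i},
\]
so $|E|\ge3\varepsilon|Q_i|$. Those that satisfy (b) cover measure at most
$\varepsilon|Q_i|$, and the same is true for (c).

We assign chains to the cubes of $\bD$ from the top down. The cube $Q$
receives $(Q,\dots,Q)$. Any other cube $R$ inherits the chain $\bQ$ of its
parent if no index fails on $R$ for this chain. Otherwise it receives
$(Q_1,\dots,Q_{i-1},R,\dots,R)$, where $i$ is the least failing index. In
either case no index fails on $R$ for the chain that $R$ receives. Let
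$b^{j,R}$ be the tuple of this chain. Then \eqref{means} holds.

Let $\bS_0=\{Q\}$, and for $1\le i<k$ let $\bS_i$ consist of the cubes $R$
whose chain has $Q_i=R$. If $R\in\bS_i\setminus\bS_{i-1}$, then $i$ fails on
$R$ for the chain of its parent. Let $S$ be the smallest member of $\bS_i$
strictly containing $R$. The first $i$ entries of the chain do not change
between $S$ and the parent of $R$. So $i$ also fails on $R$ for the chain of
$S$, in which $Q_i=S$. The cubes $R$ with the same $S$ are disjoint, and
\eqref{gap} gives
\[
m(\bS_i)\le m(\bS_{i-1})+(1-\varepsilon)m(\bS_i).
\]
Hence $m(\bS_{k-1})\le\varepsilon^{1-k}|Q|$. The chain changes only at cubes
of $\bS_{k-1}$, so we may take $\bS^j=\bS_{k-1}$.

It remains to prove \eqref{localtest}. Let $\bQ$ be the chain of $R$, with
associated $b$ and $t$. It is also the chain of $S=Q_{k-1}$, so no index
fails for it on $S$ or on $R$. By \eqref{testing} for $\sigma$ and duality,
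\[
\|t\|_{p_k'}\le B\prod_{i\ne k}\|b_i\one_S\|_{p_i}\le C|S|^{1/p_k'}.
\]
Since (c) does not hold on $R$, it follows that
$\|t\one_R\|_{p_k'}\le C|R|^{1/p_k'}$.

Now let $\bQ'=(Q_1,\dots,Q_{k-2},R,\dots,R)$ and $c=b_{\tau,\bQ',k}$. This
function is supported on $R$, with $[c]_R=1$ and
$\|c\|_{p_k}\le C|R|^{1/p_k}$. By \eqref{inter} we have $b_{\tau,\bQ',i}=b_i$
for $i\le k-2$. Thus \eqref{testing} for $\tau$ and $\bQ'$, with
$b_{k-1}\one_R$ as the free function, yields
\[
|\Lambda_R^k(b;c)|\le B\|c\|_{p_k}\prod_{i\ne k}\|b_i\one_R\|_{p_i}\le C|R|.
\]
If $|g|\le1$, then $h=g\one_R-[g]_Rc$ has mean zero, is supported on $R$, and
satisfies $\|h\|_{p_k}\le C|R|^{1/p_k}$. By \eqref{local},
\[
|\Lambda_R^k(b;g)|=\Big|[g]_R\,\Lambda_R^k(b;c)+\int_Rth\Big|\le C|R|.
\qedhere
\]
\end{proof}

\subsection{The second stopping time}

Call a tree $(\delta,L)$-\emph{flat} if for each $j\in I_n$ there is a tuple
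$b=(b_i)_{i\ne j}$ such that
\begin{equation}\label{flat}
|[b_i]_R-1|\le\delta,\qquad|\Lambda_R^j(b;g)|\le L|R|\,\|g\|_\infty
\end{equation}
for every member or leaf $R$ of the tree, all $i\ne j$ and all bounded $g$.

\begin{lem}\label{corona}
Let $0<\delta\le1$. Then $\bD$ is the disjoint union of a collection $\bB$
and of $(\delta,C)$-flat trees, such that $m(\bB)$ and the sum of the
measures of the tops are at most $C\delta^{-2}|Q|$.
\end{lem}

\begin{proof}
Let $\bS=\bigcup_j\bS^j$, and gather the functions $b_i^{j,R}$ of Lemma
\ref{select} into one function $b^R$ with values in the Euclidean space
$\R^{n(n-1)}$. We mark cubes of $\bD$ from the top down. All cubes of $\bS$
are marked. A cube $R\notin\bS$ is marked if
\[
|[b^R]_R-[b^R]_{R^*}|>\delta/2,
\]
where $R^*$ is the smallest marked cube strictly containing $R$. Note that
$b^R=b^{R^*}$ for $R\notin\bS$. Let $\bM$ be the collection of marked cubes.

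To estimate $m(\bM)$, fix $S\in\bS$. Let $\bT$ be the tree of those $R\in\bD$
for which $S$ is the smallest member of $\bS$ containing $R$. Thus $b^R=b^S$
on $\bT$. Split $\bT$ into trees $\bT_M$, $M\in\bM\cap\bT$, according to the
smallest marked cube $M$ containing $R$. The functions
\[
h_M=\sum_{R\in\bT_M}\Delta_Rb^S
\]
are pairwise orthogonal. By \eqref{telescope}, their sum equals
$[b^S]_P-[b^S]_S$ on each leaf $P$ of $\bT$. This is bounded by $C$, by
\eqref{means} for $S$ and for the parent of $P$. On the other hand, each
marked $R\in\bT\setminus\{S\}$ is a leaf of $\bT_{R^*}$, and
$|h_{R^*}|>\delta/2$ on $R$. Therefore
\[
\frac{\delta^2}{4}\,m\big((\bM\cap\bT)\setminus\{S\}\big)
\le\sum_M\|h_M\|_2^2=\Big\|\sum_Mh_M\Big\|_2^2\le C|S|.
\]
Summing over $S\in\bS$ gives $m(\bM)\le C\delta^{-2}|Q|$.

Let $\bB$ consist of the minimal cubes of $\bD$ and the cubes of $\bD$ that
have a marked child. Then $m(\bB)\le|Q|+2^dm(\bM)$. Join each cube of
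$\bD\setminus\bB$ to its parent if the parent is also in $\bD\setminus\bB$.
The connected components are trees. Each top is $Q$ or a child of a cube in
$\bB$, so the measures of the tops add up to at most $|Q|+m(\bB)$.

Consider one of these trees, and let $M$ be the smallest marked cube
containing its top. Every member or leaf $R$ lies in $\bD$, and either $R=M$
or $R$ is unmarked with $R^*=M$. Hence $b^R=b^M$ and
$|[b^M]_R-[b^M]_M|\le\delta/2$. By \eqref{means} and \eqref{localtest}, the
functions $b_i=b_i^{j,M}/[b_i^{j,M}]_M$ satisfy \eqref{flat} with $L=C$.
\end{proof}

\subsection{The main estimate}

Fix $\delta=2^{-n}/C_0$, where $C_0$ is the constant in Theorem \ref{t1}.

\begin{lem}\label{absorb}
If $\bT$ is a $(\delta,L)$-flat tree, then $\|\Lambda_\bT\|\le2C_0(1+2L)$.
\end{lem}

\begin{proof}
We check \eqref{t1test} for the perfect form $\Gamma=\Lambda_\bT$. If
$U\not\subseteq R$, then $R$ meets at most one child of $U$, so $D_U$
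vanishes on tuples supported on $R$. Thus
\[
\Gamma_R=\sum_{U\in\bT,\ U\subseteq R}D_U.
\]
For $R\notin\bT$ this is zero unless $R$ contains the top $S$, in which case
it is $\Gamma_S$. So it suffices to consider $R\in\bT$.

Fix $j$, the tuple $b$ from \eqref{flat}, and a function $g$ with $|g|\le1$.
Put $\beta_i=\sum_P[b_i]_P\one_P$, where $P$ runs over the leaves of $\bT$.
Since $\Gamma_R$ sees only means on leaves, \eqref{telescope} and
\eqref{flat} give
\[
|\Gamma_R^j(\beta;g)|=|\Gamma_R^j(b;g)|
=\Big|\Lambda_R^j(b;g)-\sum_{P\subseteq R}\Lambda_P^j(b;g)\Big|\le2L|R|.
\]
On $R$ we have $|\beta_i-1|\le\delta\le1$. Write $\beta_i=1+(\beta_i-1)$ and
expand. Then $\Gamma_R^j(\beta;g)-\Gamma_R^j(1;g)$ is a sum of fewer than
$2^{n-1}$ terms, each at most $\delta\|\Gamma\|\,|R|$ in absolute value. So
$\Gamma$ satisfies \eqref{t1test} with $A=2L+2^{n-1}\delta\|\Gamma\|$, and
Theorem \ref{t1} yields
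\[
\|\Gamma\|\le C_0(1+2L)+\tfrac12\|\Gamma\|.
\]
As $\|\Gamma\|$ is finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tb}]
Let $|f_j|\le1$ for all $j$, and decompose $\bD$ by Lemma \ref{corona}. A
cube $R\in\bB$ contributes at most $C|R|$ to $|\Lambda_\bD(f)|$, by
\eqref{single}. A flat tree with top $S$ contributes at most
$C\prod_j\|f_j\one_S\|_{p_j}\le C|S|$, by Lemma \ref{absorb}. Hence
$|\Lambda_\bD(f)|\le C|Q|$, uniformly in $N$. With $P$ running over the
leaves of $\bD$, we have by \eqref{telescope} and $n\ge2$
\[
|\Lambda_Q(f)-\Lambda_\bD(f)|\le\|K\|_\infty\sum_P|P|^n\longrightarrow0
\qquad\text{as }N\to\infty.
\]
Thus $|\Lambda_Q(f)|\le C|Q|$ for every cube $Q$. In particular $\Lambda$
satisfies \eqref{t1test} with $A=C$, and Theorem \ref{t1} gives
$\|\Lambda\|\le C$.
\end{proof}

\subsection{The standard $T(1)$ estimate}\label{sec:t1}

We finish with the proof of Theorem \ref{t1}, which is the usual telescoping
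argument. Here $C$ depends only on $n$, $d$ and the exponents. Let
\[
\cM f=\sup_R|[f]_R|\one_R,\qquad
\cS f=\Big(\sum_R[|\Delta_Rf|^2]_R\one_R\Big)^{1/2}.
\]
We use three classical facts about dyadic martingales, for which see
\cite[Chapter 2]{W}. The first two are the bounds
$\|\cM f\|_p\le C\|f\|_p$ and $\|\cS f\|_p\le C\|f\|_p$ for $1<p<\infty$. The
third is the duality of dyadic $H^1$ and BMO: if $t$ is locally integrable
and $g$ is a finite sum of martingale differences, then
\begin{equation}\label{fefferman}
\Big|\int tg\Big|\le C\|\cS g\|_1\,\sup_R\big[|t-[t]_R|\big]_R.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $f_1,\dots,f_n$ be dyadic test functions. For large $l$, split each of
them over the $2^d$ cubes of sidelength $2^l$ that partition $[-2^l,2^l)^d$.
By \eqref{offdiag}, a term involving two different cubes is at most
$\|K\|_1\prod_j2^{-ld}\|f_j\|_1$, which tends to zero as $l\to\infty$. So it
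suffices to treat functions supported on a single cube $Q$.

Let $E_l$ denote averaging over the subcubes of $Q$ of generation $l$. Then
$E_lf_j=f_j$ for large $l$, and $E_{l+1}f_j=E_lf_j+\sum_R\Delta_Rf_j$, the
sum running over generation $l$. Insert this into
$\Lambda(E_{l+1}f_1,\dots,E_{l+1}f_n)$, expand, localize by \eqref{local},
and sum over $l$. The result is
\begin{equation}\label{expansion}
\Lambda(f)=\Lambda_Q(1,\dots,1)\prod_{j=1}^n[f_j]_Q
+\sum_{\emptyset\ne J\subseteq I_n}\ \sum_{R\subseteq Q}\Lambda_R(f^{J,R}),
\end{equation}
where $f_j^{J,R}=\Delta_Rf_j$ for $j\in J$ and $f_j^{J,R}=[f_j]_R$ for
$j\notin J$. Only finitely many terms are nonzero. The first is at most
$A\prod_j\|f_j\|_{p_j}$ by \eqref{t1test}. In view of H\"older's inequality
and the bounds for $\cM$ and $\cS$, it remains to show for each nonempty $J$
that
\begin{equation}\label{eachJ}
\Big|\sum_{R\subseteq Q}\Lambda_R(f^{J,R})\Big|
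\le C(1+A)\int\prod_{j\in J}\cS f_j\prod_{j\notin J}\cM f_j.
\end{equation}

Suppose that $|J|\ge2$. The entries of $f^{J,R}$ are constant on the children
$R'$ of $R$. Write $\Lambda_R=D_R+\sum_{R'}\Lambda_{R'}$ and use
\eqref{single} and \eqref{t1test} to get
\[
|\Lambda_R(f^{J,R})|\le C(1+A)|R|
\prod_{j\in J}[|\Delta_Rf_j|^2]_R^{1/2}\prod_{j\notin J}|[f_j]_R|.
\]
Now write $|R|=\int\one_R$ and apply the Cauchy--Schwarz inequality to the
sum over $R$. This gives \eqref{eachJ}.

Suppose that $J=\{j\}$. Let $t$ be the integral of $K$ over all variables
except the $j$-th. By \eqref{local}, $\int th=\Lambda_R^j(1;h)$ whenever $h$
has mean zero and is supported on $R$. Taking $h=(s-[s]_R)\one_R$, with $s$
the sign of $t-[t]_R$, we obtain $[|t-[t]_R|]_R\le2A$ from \eqref{t1test}.
The sum in \eqref{eachJ} equals $\int tg$, where
\[
g=\sum_{R\subseteq Q}\Big(\prod_{i\ne j}[f_i]_R\Big)\Delta_Rf_j.
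\]
Since $\cS g\le\cS f_j\prod_{i\ne j}\cM f_i$, estimate \eqref{eachJ} follows
from \eqref{fefferman}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHMTT} P. Auscher, S. Hofmann, C. Muscalu, T. Tao and C. Thiele,
\emph{Carleson measures, trees, extrapolation, and $T(b)$ theorems},
Publ. Mat. \textbf{46} (2002), 257--325.

\bibitem{AR} P. Auscher and E. Routin,
\emph{Local $Tb$ theorems and Hardy inequalities},
J. Geom. Anal. \textbf{23} (2013), 303--374.

\bibitem{Ca} L. Carleson,
\emph{Interpolations by bounded analytic functions and the corona problem},
Ann. of Math. (2) \textbf{76} (1962), 547--559.

\bibitem{C} M. Christ,
\emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy
integral}, Colloq. Math. \textbf{60/61} (1990), 601--628.

\bibitem{D} G. David,
\emph{Op\'erateurs int\'egraux singuliers sur certaines courbes du plan
complexe}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{17} (1984), 157--189.

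\bibitem{DJ} G. David and J.-L. Journ\'e,
\emph{A boundedness criterion for generalized Calder\'on--Zygmund operators},
Ann. of Math. (2) \textbf{120} (1984), 371--397.

\bibitem{DJS} G. David, J.-L. Journ\'e and S. Semmes,
\emph{Op\'erateurs de Calder\'on--Zygmund, fonctions para-accr\'etives et
interpolation}, Rev. Mat. Iberoamericana \textbf{1} (1985), no.~4, 1--56.

\bibitem{DS} G. David and S. Semmes,
\emph{Singular integrals and rectifiable sets in $\R^n$: Au-del\`a des
graphes lipschitziens}, Ast\'erisque \textbf{193} (1991).

\bibitem{GT} L. Grafakos and R. H. Torres,
\emph{Multilinear Calder\'on--Zygmund theory},
Adv. Math. \textbf{165} (2002), 124--164.

\bibitem{GHO} A. Grau de la Herr\'an, J. Hart and L. Oliveira,
\emph{Multilinear local $Tb$ theorem for square functions},
Ann. Acad. Sci. Fenn. Math. \textbf{38} (2013), 697--720.

\bibitem{HO} J. Hart and L. Oliveira,
\emph{A note on a multilinear local $Tb$ theorem for Calder\'on--Zygmund
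operators}, Ann. Acad. Sci. Fenn. Math. \textbf{43} (2018), 447--450.

\bibitem{HN} T. Hyt\"onen and F. Nazarov,
\emph{The local $Tb$ theorem with rough test functions}, arXiv:1206.0907.

\bibitem{KT} V. Kova\v{c} and C. Thiele,
\emph{A $T(1)$ theorem for entangled multilinear dyadic Calder\'on--Zygmund
operators}, arXiv:1305.4752.

\bibitem{LV} M. T. Lacey and A. V. V\"ah\"akangas,
\emph{The perfect local $Tb$ theorem and twisted martingale transforms},
Proc. Amer. Math. Soc. \textbf{142} (2014), 1689--1700.

\bibitem{MT} M. Mirek and C. Thiele,
\emph{A local $T(b)$ theorem for perfect multilinear Calder\'on--Zygmund
operators}, arXiv:1506.01264.

\bibitem{Mu} T. Murai,
\emph{A real variable method for the Cauchy transform, and analytic
capacity}, Lecture Notes in Math. 1307, Springer, 1988.

\bibitem{W} F. Weisz,
\emph{Martingale Hardy spaces and their applications in Fourier analysis},
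Lecture Notes in Math. 1568, Springer, 1994.

\end{thebibliography}

\end{document}
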